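\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{The continuum limit of the 2-link distance on causal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 2-link distance is a rule, proposed by Rideout and Wallden in 2008, for reading the distance between two spacelike separated points from the causal order of a Poisson sample of spacetime. We determine its continuum limit in convex regions of Minkowski space and in sufficiently small regions of any smooth spacetime. In dimension $2+1$ the limit is the true distance. In dimension $3+1$ and higher it is the true distance times an explicit factor, which depends on the curvature and on the shape of the region and need not equal one. The factor disappears if the 2-links are collected from a shrinking window, as Rideout and Wallden expected. The proof boosts each 2-link to rest, which turns the spacetime into a plane wave.
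\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $\mathcal C$ be a locally finite partially ordered set. For $p<q$, let $\ell(p,q)$ be the largest number of steps in a chain from $p$ to $q$. When $\mathcal C$ is a Poisson sample of a spacetime, ordered by causality, $\ell$ measures proper time. Two incomparable elements $x,y$ are joined by no chain, so their distance has to be inferred indirectly.

Rideout and Wallden \cite{RW1} call $f\in\mathcal C$ a \emph{2-link} of $x$ and $y$ if $\ell(x,f)=\ell(y,f)=1$. Given a finite set $\mathcal F$ of 2-links, they define the \emph{2-link distance}
\begin{equation}\label{eq:def}
D=\frac1{\#\mathcal F}\sum_{f\in\mathcal F}H(f),\qquad
H(f)=\min\{\ell(p,f): p\in\mathcal C,\ p<x,\ p<y\}.
\end{equation}
On the evidence of simulations in $2+1$ dimensions, they proposed that $D$ reproduces the spacelike distance between $x$ and $y$. Here we compute the limit of $D$. If $\mathcal F$ consists of all the 2-links in a finite region, the proposal is correct in dimension $2+1$ and, in general, incorrect in every higher dimension. If $\mathcal F$ consists of the 2-links close to $x$ and $y$, it is correct in all these dimensions.

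\subsection{Background}
Causal set theory \cite{BLMS,Su} models spacetime by a locally finite order, and a basic task of the theory is to recover geometry from that order. For timelike distances this is well understood. Bollob\'as--Brightwell \cite{BB} proved a law of large numbers for $\ell$ in Minkowski space, and Bachmat \cite{Ba} treated curved spacetimes.

Spacelike distances are harder. The obvious rule minimizes $\ell(p,f)$ over all $p$ in the common past and all $f$ in the common future of $x$ and $y$. Brightwell--Gregory \cite{BG} observed that it fails in Minkowski space of dimension $d\ge3$. The boosts which fix $x$ and $y$ produce infinitely many nearly independent candidate pairs, so the minimum is always two. The average in \eqref{eq:def} was introduced to cure this. In \cite[Section 6]{RW2}, Rideout--Wallden note that $D$ depends on remote parts of the sample. For curved spacetimes they suggest stopping the search for 2-links at an intermediate scale, and they expect the result not to depend on the frame used for the cutoff. As far as we know, the evidence for these assertions has remained numerical and heuristic, even in flat space; see \cite[Section 4.3]{Su}. Other estimators of spacelike distance have since been constructed in \cite{ESV,BK1,HMM}.

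The closest recent work is that of Bogu\~n\'a--Krioukov \cite{BK2}. They show that statistics of ordinary links in a finite part of Minkowski space can keep a bias as the volume grows, and they trace this to the non-amenability of the space of rapidities. The same mechanism separates $d=3$ from $d\ge4$ below.

\subsection{Main result}
Fix $d\ge3$. Let $\eta(z,z')=z_0z_0'-\sum_{i\ge1}z_iz_i'$ on $\R^d$, write $\eta(z)=\eta(z,z)$, and let $e$ be the last standard basis vector. We consider smooth Lorentzian metrics $g$ on $\R^d$ such that
\begin{equation}\label{eq:hyp}
g_z(z,\cdot)=\eta(z,\cdot)\quad\text{for all }z,\qquad\qquad \|g-\eta\|_{C^{10}(\R^d)}\le\kappa .
\end{equation}
The first condition says that the coordinates are normal coordinates at the origin. Let $W\subseteq M$ be open convex subsets of the unit ball $B_1$, with $0\in W$. If $g=\eta$ we also allow $M=\R^d$, still with $W\subseteq B_1$. The set $M$ is the region that is sampled, and $W$ is the shape of the window in which we look for 2-links.

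Up to scaling, this setting includes every bounded convex region of Minkowski space. It also includes the region $\lambda M$, in normal coordinates at a point of an arbitrary smooth spacetime, when $\lambda$ is small. Indeed, the rescaled metric $z\mapsto g_{\lambda z}$ satisfies \eqref{eq:hyp} with $\kappa=O(\lambda^2)$ once its difference from $\eta$ is cut off outside $B_3$.

Let $X$ be a Poisson process on $M$ with intensity $\rho\vol_g$. Set
\[
x=-\varepsilon e,\qquad y=\varepsilon e,\qquad L=\rho^{1/d}\varepsilon,\qquad \mathcal C=X\cup\{x,y\},
\]
and give $\mathcal C$ the causal order of $g$. Thus $x$ and $y$ are at distance $2L$ in units of the discreteness length $\rho^{-1/d}$. Let $\mathcal F$ be the set of 2-links in $rW$, where $0<r\le1$. The choice $W=M$, $r=1$ uses all 2-links. We send $\rho\to\infty$ and let $\varepsilon$ and $r$ depend on $\rho$ in such a way that either $r\equiv1$ or $r\to0$, and
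\begin{equation}\label{eq:regime}
L\to\infty,\qquad r/\varepsilon\to\infty,\qquad\text{and, if $d=3$,}\qquad L^{-1}\log(r/\varepsilon)\to\infty .
\end{equation}
The last condition is what makes the number of 2-links diverge. If $d=3$ and $\log(r/\varepsilon)=o(L)$, then $\mathcal F$ is empty with high probability.

The limit is an average over the light rays orthogonal to $e$. Let
\[
\mathcal N=\{k=(|\zeta|,\zeta,0):\zeta\in\R^{d-2}\},\qquad dk=d\zeta/|\zeta| .
\]
Let $\sigma(p,q)$ be the squared length of the geodesic from $p$ to $q$, taken positive for timelike pairs, and let $I(p,q)=\{z:p\le z\le q\}$ be the causal diamond. For $z\in B_2$ and $k\in\mathcal N\cap B_2$ define
\[
A(z)=-\frac12\frac{d^2}{dt^2}\Big|_{t=0}\sigma(te,z),\qquad
V(k)=\lim_{w\to k}\frac{\vol I(0,w)}{\eta(w)^{d/2}},
\]
where $w$ is future timelike. The limit exists by Lemma \ref{lem:blowup}. Finally, put
\begin{equation}\label{eq:delta}
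\delta(k)=\frac12\inf_{\substack{t>0\\ -tk\in M}}\sqrt{(1+t)\Big(A(k)+\frac{A(-tk)}t\Big)},\qquad
\omega(k)=|\det g_k|^{1/2}\,V(k)^{-4/d}.
\end{equation}
Let $m$ be the length of the longest chain per unit proper time in Minkowski space at unit density (Proposition \ref{prop:BB}). A correct estimate of the distance from $x$ to $y$ is then $2mL$.

\begin{theorem}\label{thm:main}
There is $\kappa_0=\kappa_0(d,M)>0$ such that the following holds under \eqref{eq:hyp} and \eqref{eq:regime} whenever $\kappa\le\kappa_0$.
\begin{itemize}
\item[(a)] If $d=3$, or if $r\to0$, then $D/(2mL)\to1$ in probability.
\item[(b)] If $d\ge4$ and $r\equiv1$, then, in probability,
\[
\frac D{2mL}\to\Lambda:=\frac{\int_{\mathcal N\cap W}\delta(k)\,\omega(k)\,dk}{\int_{\mathcal N\cap W}\omega(k)\,dk}.
\]
\end{itemize}
\end{theorem}

In flat space one can say exactly when the factor $\Lambda$ is trivial.

\begin{cor}\label{cor:flat}
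Let $d\ge4$ and $g=\eta$. Then $\Lambda\ge1$, with equality if and only if $-(\mathcal N\cap W)\subseteq\overline M$. In particular, $\Lambda=1$ for every window $W$ if $M=\R^d$ or $M=-M$.
\end{cor}

\begin{example}\label{ex:diamond}
Let $d=4$ and $g=\eta$, and let $W=M$ be the interior of the diamond $I(-Te_0,e_0)$, where $0<T\le1$. Then
\[
\Lambda=\frac1{3\sqrt T}+\sqrt T-\frac T3 .
\]
So the 2-link distance is too large for every $T<1$, by a factor which is unbounded as $T\to0$.
\end{example}

Curvature produces an error even in a symmetric region. Let $R$ be the curvature tensor at the origin, with the sign for which Jacobi fields satisfy $J''+R(J,k)k=0$. Let $\mathcal R(k)$ be the coefficient of $e$ in $R(e,k)k$.

\begin{cor}\label{cor:curved}
Let $d\ge4$ and $W=M=-M$. For the region $\lambda M$, in normal coordinates at a point of a smooth spacetime,
\[
\Lambda=1-\frac{\lambda^2}6\,\frac{\int_{\mathcal N\cap M}\mathcal R(k)\,dk}{\int_{\mathcal N\cap M}dk}+o(\lambda^2)\qquad\text{as }\lambda\to0 .
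\]
\end{cor}

This error is set by the size of the region and does not decrease as $x$ and $y$ approach each other. In a Friedmann universe whose energy density and pressure have a positive sum, $\mathcal R(k)=\operatorname{Ric}(k,k)/(d-2)>0$ for $k\neq0$. There the 2-link distance is too small for every small $\lambda$.

\subsection{Method of proof}
The 2-links lie near the intersection of the future light cones of $x$ and $y$. In flat space this is a hyperbolic space of dimension $d-2$, and the 2-links are spread uniformly over it. When $d=3$, almost all of them are much closer to the origin than the edge of the window is. When $d\ge4$, hyperbolic volume grows exponentially, and a typical 2-link is at a distance comparable to $r$. In both cases the diamonds which determine $H(f)$ are extremely long and thin.

The proof has three steps. First, we apply a boost and a dilation which bring a thin diamond to unit size. The resulting metrics are close to $\eta$ uniformly in the boost, and they converge to a plane wave. This is a form of Penrose's limit \cite{Pe}. Second, we prove a law of large numbers for longest chains that is uniform over these metrics. It turns $H(f)$ into a minimization problem in the plane wave, whose value is $2\delta(k)$. Third, we count the 2-links by the second moment method, which produces the weight $\omega$.

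\subsection{Outline of the paper}
Section \ref{sec:geometry} contains the geometry and Section \ref{sec:chains} the estimates on longest chains. In Section \ref{sec:main} we state two propositions and deduce the theorem and its corollaries from them. The propositions are proved in Sections \ref{sec:past} and \ref{sec:links}. Section \ref{sec:remarks} lists what the theorem leaves open.

\subsection{Notation and conventions}
\begin{itemize}
\item $|z|$ is the Euclidean norm, $B_R$ is the Euclidean ball of radius $R$ about $0$, and $e_0=(1,0,\dots,0)$. The last coordinate of $z$ is $s(z)$.
\item $C$ and $c$ are positive constants which depend only on $d$ and $M$. Their values may change between occurrences.
\item Limits are taken as $\rho\to\infty$ unless stated otherwise, and $\rho$ is always large. Note that $\varepsilon\to0$.
\item An empty minimum or average in \eqref{eq:def} is zero.
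\item We regard $X$ as the restriction to $M$ of a Poisson process $\bar X$ of intensity $\rho\vol_g$ on $\R^d$. The largest number of points in a chain of $\bar X\cap I(p,q)$ is $h(p,q)$.
\item $\|\cdot\|_j$ is the $L^j$ norm of a random variable.
\end{itemize}

\section{Thin diamonds and plane waves}\label{sec:geometry}

\subsection{Geometric preliminaries}
Unless $g=\eta$, all points that we use lie in a ball whose radius depends only on $d$ and $M$, and we take $\kappa_0$ small in terms of that radius. The following facts then hold in the ball. They come from the smooth dependence of geodesics on the metric, the inverse function theorem, and the existence of maximizing causal geodesics; see \cite[Chapters 5 and 14]{ON}. Let $E_p$ be the exponential map at $p$, in the orthonormal frame obtained from the standard basis by Gram--Schmidt.
\begin{itemize}
\item[(G1)] Along a future causal curve, $|dz|\le2\,dz_0$.
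\item[(G2)] Two points are joined by exactly one geodesic. Moreover $E_p(w)=p+w+O(\kappa)$ in $C^8$, jointly in $(p,w)$, and $E_0$ is the identity.
\item[(G3)] $\sigma(p,q)=\eta(E_p^{-1}q)=\eta(q-p)+O(\kappa)$ in $C^8$. We have $p\le q$ if and only if the geodesic from $p$ to $q$ is future causal or constant, that is, $\sigma(p,q)\ge0$ and $p_0\le q_0$. In that case $\tau(p,q)=\sqrt{\sigma(p,q)}$ is the greatest proper time of a causal curve from $p$ to $q$.
\end{itemize}

The differential of $\sigma(p,\cdot)$ at $q$ is $2g_q(\dot\gamma(1),\cdot)$, where $\gamma$ is the geodesic from $p$ to $q$ on $[0,1]$. By \eqref{eq:hyp}, the function $\sigma(p,q)-\eta(q-p)$ therefore vanishes, together with its gradient, whenever $p$ and $q$ lie on one line through the origin. Taylor's formula gives two consequences. For any points $tk$ and $t'k$ of the ball,
\begin{equation}\label{eq:line}
|\sigma(p,q)-\eta(q-p)|\le C\big(|p-tk|^2+|q-t'k|^2\big).
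\end{equation}
Also, with an error that is $O(\varepsilon^3)$ in $C^1$ as a function of $z$,
\begin{equation}\label{eq:taylor}
\sigma(\pm\varepsilon e,z)=\eta(z)\pm2\varepsilon s(z)-\varepsilon^2A(z)+O(\varepsilon^3).
\end{equation}

Note that $A(0)=1$ and $A=1+O(\kappa)$, so we may assume $\frac12\le A\le2$. Since $M$ contains a ball about $0$, the function $\delta$ is bounded by $C$, and the infimum in \eqref{eq:delta} may be restricted to $c\le t\le C$. The number $t_*(k)=\sup\{t:-tk\in M\}\in(0,\infty]$ depends continuously on $k$, because $M$ is convex. Hence $\delta$ is continuous, and $\delta(0)=1$.

\subsection{Boosting a diamond to rest}
We start from a standard identity for the radial gauge.

\begin{lemma}\label{lem:radial}
If a smooth metric satisfies $g_z(z,\cdot)=\eta(z,\cdot)$ on a ball about $0$, then
\[
g_z(z',z')=\eta(z')+K_z(z\wedge z'),
\]
where $K_z$ is a quadratic form on $\bigwedge^2\R^d$. The map $g-\eta\mapsto K$ is linear and is bounded from $C^{j+2}$ to $C^j$ for each $j$.
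\end{lemma}

\begin{proof}
Let $\phi=g-\eta$ and
\[
\Pi_{acbd}=\partial_c\partial_d\phi_{ab}+\partial_a\partial_b\phi_{cd}-\partial_a\partial_d\phi_{cb}-\partial_c\partial_b\phi_{ad}.
\]
This tensor is antisymmetric in $(a,c)$ and in $(b,d)$. Differentiating $z^c\phi_{cb}=0$ gives $\phi(0)=0$, $z^c\partial_a\phi_{cb}=-\phi_{ab}$ and $z^cz^d\partial_a\partial_b\phi_{cd}=2\phi_{ab}$. With $\mathcal D=z^c\partial_c$, it follows that
\[
z^cz^d\Pi_{acbd}=\big(\mathcal D(\mathcal D-1)+2+2(\mathcal D-1)\big)\phi_{ab}=\mathcal D(\mathcal D+1)\phi_{ab}.
\]
Equivalently, $\frac{d^2}{dt^2}[t\phi_{ab}(tz)]=t\,z^cz^d\Pi_{acbd}(tz)$. Integrating twice gives
\[
\phi_{ab}(z)=z^cz^d\int_0^1t(1-t)\Pi_{acbd}(tz)\,dt.\qedhere
\]
\end{proof}

Let $w=\tau_w(\cosh\chi,\theta\sinh\chi)$ be future timelike, where $\chi\ge0$ and $\theta\in\R^{d-1}$ is a unit vector. For $z=(z_0,\vec z\,)$ introduce the null coordinates
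\[
u=z_0+\theta\cdot\vec z,\qquad v=z_0-\theta\cdot\vec z,\qquad Y=\vec z-(\theta\cdot\vec z\,)\theta,
\]
so that $\eta(z)=uv-|Y|^2$. Let $e_v$ be the vector with $(u,v,Y)=(0,1,0)$. The linear map
\[
T_w:(u,v,Y)\mapsto\tau_w(e^\chi u,e^{-\chi}v,Y)
\]
is a boost followed by a dilation, and $T_we_0=w$. Since $u$ vanishes on $z-u(z)e_0$,
\begin{equation}\label{eq:collapse}
T_wz=u(z)\,w+O(\tau_w|z|).
\end{equation}
Define $\Phi^{p,w}=E_p\circ T_w$ and $g^{p,w}=\tau_w^{-2}(\Phi^{p,w})^*g$.

\begin{lemma}\label{lem:blowup}
The following statements hold on balls of radius $C$, for $|p|,|w|\le C$.
\begin{itemize}
\item[(i)] $g^{p,w}=\eta+O(\kappa)$ in $C^5$, uniformly in $p$ and $w$. Thus $g^{p,w}$ satisfies \textup{(G1)--(G3)}, with $C^3$ in place of $C^8$. The map $\Phi^{p,w}$ preserves the order and takes diamonds onto diamonds. Moreover $c\tau_w^d\le\vol I(p,E_pw)\le C\tau_w^d$.
\item[(ii)] Suppose $p\to0$, $w\to k$ with $\eta(k)=0$, and $\theta$ converges. Then $g^{p,w}$ converges in $C^5$ to the plane wave
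\[
g^k=du\,dv-|dY|^2+K_{uk}\big(k\wedge(u\,dY-Y\,du)\big).
\]
The squared distance of $g^{p,w}$ converges uniformly to the squared distance $\sigma^k$ of $g^k$. The ratio $\tau_w^{-d}\vol I(p,E_pw)$ converges to $V(k)$, the volume of the diamond $I(0,e_0)$ of $g^k$.
\item[(iii)] The coordinate $u$ does not decrease along future causal curves of $g^k$, and
\[
\sigma^k(q+\mu e_v,z+\mu'e_v)=\sigma^k(q,z)+(\mu'-\mu)\big(u(z)-u(q)\big).
\]
\end{itemize}
\end{lemma}

The case $k=0$ is allowed, and $g^0=\eta$.

\begin{proof}
By the Gauss lemma, Lemma \ref{lem:radial} applies to $E_p^*g$. It gives forms $K^p$ which are $O(\kappa)$ in $C^5$ and converge smoothly to $K$ as $p\to0$. Therefore
\[
g^{p,w}_z(z',z')=\eta(z')+K^p_{T_wz}\big(Q_w(z\wedge z')\big),\qquad Q_w(z\wedge z')=\tau_w^{-1}\,T_wz\wedge T_wz'.
\]
The singular values of both $T_w$ and $Q_w$ are $\tau_w$ and $\tau_we^{\pm\chi}$, and these are at most $2|w|$. This proves the bound on $g^{p,w}$.

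The map $\Phi^{p,w}$ takes geodesics to geodesics, so it preserves the order in both directions by (G2) and (G3). Consider a causal curve between the images of two points. While its preimage stays in a large ball, it stays in the diamond of those points, which is bounded by (G1). So it never reaches the boundary of the ball, and diamonds are mapped onto diamonds. The diamond $I(0,e_0)$ of $g^{p,w}$ lies in $B_3$ and contains a fixed ball, which gives the volume bounds.

In (ii), $T_wz\to u(z)k$ and $Q_w(z\wedge z')\to k\wedge(uY'-u'Y)$. So the metrics converge, and with them the exponential maps and squared distances. The light cones of $0$ and $e_0$ for $g^k$ have measure zero. Hence the indicator functions of the diamonds converge almost everywhere, and the volumes converge.

For (iii), note that $v$ enters $g^k$ only through $du\,dv$. Thus $e_v$ is future null and $du=2g^k(e_v,\cdot)$, which is nonnegative on future causal vectors. The geodesic equations give $\ddot u=0$ and involve $v$ only through $\ddot v$. Adding $(1-t)\mu+t\mu'$ to the $v$ coordinate of a geodesic $\gamma(t)$, $0\le t\le1$, therefore gives another geodesic. This operation increases $g^k(\dot\gamma,\dot\gamma)$ by $(\mu'-\mu)\dot u$.
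\end{proof}

The displayed formula shows that $g^{p,w}$ and $g^k$ also satisfy the first condition in \eqref{eq:hyp}. So lines through the origin are geodesics for them, with the same causal character as for $\eta$.

\subsection{Coordinates on the common future}
Write $f=(f_0,\xi,s)$ with $\xi\in\R^{d-2}$, and let
\[
F=\{f\in B_2: x\le f,\ y\le f,\ |\xi|\le r\}.
\]
We label $f\in F$ by $(\zeta,a,b)$. Here
\[
a=\rho^{2/d}\sigma(x,f),\qquad b=\rho^{2/d}\sigma(y,f),
\]
and $\zeta$, which lies in the unit ball of $\R^{d-2}$, is defined by the first column below. The other columns define a measure $\nu$, a set $\Xi$ and a number $n$.
\[
\begin{array}{lllll}
d\ge4: & \xi=r\zeta, & d\nu=\dfrac{d\zeta}{|\zeta|}, & \Xi=\{\zeta:(|\zeta|,\zeta,0)\in W\}, & n=\dfrac{L^{d-4}}8\Big(\dfrac r\varepsilon\Big)^{d-3},\\[12pt]
d=3: & \xi=\varepsilon\sinh\big(\zeta\operatorname{arsinh}\tfrac r\varepsilon\big), & d\nu=\dfrac{d\zeta}2, & \Xi=(-1,1), & n=\dfrac{\log(r/\varepsilon)}{4L}.
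\end{array}
\]
By \eqref{eq:regime}, $n\to\infty$. We also put $w(\xi)=(\sqrt{|\xi|^2+\varepsilon^2},\xi,0)$. Subtracting and adding the two cases of \eqref{eq:taylor} gives
\begin{equation}\label{eq:position}
\frac s\varepsilon=\frac{b-a}{4L^2}+O(\varepsilon),\qquad
\frac{\eta(f)}{\varepsilon^2}=A(f)+\frac{a+b}{2L^2}+O(\varepsilon).
\end{equation}
In particular, for all $f\in F$,
\begin{equation}\label{eq:f0}
\varepsilon^2/4\le f_0^2-|\xi|^2\le C\varepsilon^2(1+a+b)^2,\qquad |f-(|\xi|,\xi,0)|\le C\varepsilon(1+a+b).
\end{equation}

\begin{lemma}\label{lem:coords}
The labelling is injective on $F$, and
\[
\rho\,d\!\vol(f)=n\,J\,d\nu(\zeta)\,da\,db\qquad\text{with }0\le J\le C.
\]
For almost every fixed $(\zeta,a,b)$ with $|\zeta|<1$ and $a,b>0$, there is a point $f\in F$ with this label for all large $\rho$, and it has the following properties.
\begin{itemize}
\item[(i)] $f\to k$, where $k=0$ in case \textup{(a)} of Theorem \ref{thm:main} and $k=(|\zeta|,\zeta,0)$ in case \textup{(b)}.
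\item[(ii)] $s/\varepsilon\to0$, $\eta(f)/\varepsilon^2\to A(k)$, $f_0/w(\xi)_0\to1$ and $J\to|\det g_k|^{1/2}$.
\item[(iii)] For large $\rho$, we have $f\in rW$ if and only if $\zeta\in\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\xi$. By \eqref{eq:taylor}, with errors that are $O(\varepsilon^2)$ in $C^1$,
\begin{align*}
\alpha&:=\tfrac12\big(\sigma(x,f)+\sigma(y,f)\big)=f_0^2-|\xi|^2-s^2+O(\varepsilon^2),\\
\beta&:=\tfrac1{4\varepsilon}\big(\sigma(y,f)-\sigma(x,f)\big)=s+O(\varepsilon^2).
\end{align*}
If $f,f'\in F$ have the same label, then $|s-s'|$ and $|f_0^2-f_0'^2|$ are at most $C\varepsilon^2|f-f'|$. Since $f_0+f_0'\ge\varepsilon$, this gives $|f-f'|\le C\varepsilon|f-f'|$, so $f=f'$. The Jacobian of $(f_0,s)\mapsto(\alpha,\beta)$ is $2f_0+O(\varepsilon^2)=2f_0(1+O(\varepsilon))$, and $da\,db=4\varepsilon\rho^{4/d}d\alpha\,d\beta$. Hence
\begin{equation}\label{eq:jac}
\rho\,d\!\vol(f)=(1+O(\varepsilon))\,|\det g_f|^{1/2}\,\frac{w(\xi)_0}{f_0}\cdot\frac{\rho^{1-4/d}}{8\varepsilon}\,\frac{d\xi}{w(\xi)_0}\,da\,db .
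\end{equation}
Here $w(\xi)_0\le2f_0$ by \eqref{eq:f0}. The measure $d\xi/w(\xi)_0$ equals $r^{d-3}(|\zeta|^2+\varepsilon^2/r^2)^{-1/2}d\zeta$ if $d\ge4$, and $\operatorname{arsinh}(r/\varepsilon)\,d\zeta$ if $d=3$. This proves the first assertion.

For a fixed label, the prescribed values of $\alpha$ and $\beta$ tend to zero. The equations for $(f_0,s)$ have the form
\[
f_0=\big(|\xi|^2+s^2+\alpha+\varepsilon^2A(f)+O(\varepsilon^3)\big)^{1/2},\qquad s=\beta+O(\varepsilon^2).
\]
The right sides define a continuous map of $[0,\frac32]\times[-\frac12,\frac12]$ into itself. Brouwer's theorem gives a solution, which lies in $F$ by (G3).

By \eqref{eq:f0}, $f/r\to(|\zeta|,\zeta,0)$ if $d\ge4$, and $f/r\to0$ if $d=3$. This gives (i). It also gives (iii), since each ray from the origin meets $\partial W$ only once. The first two limits in (ii) follow from \eqref{eq:position}. They give $f_0^2=|\xi|^2+\varepsilon^2(A(k)+o(1))$. This implies the third, because either $\varepsilon/|\xi|\to0$ or $A(k)=A(0)=1$. The last follows from \eqref{eq:jac}.
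\end{proof}

We call the points $f=f(\rho)$ with a fixed label an \emph{admissible family} if (i)--(iii) hold and $0\ne\zeta\in\Xi$. The limit $k$ of an admissible family lies in $M$.

\section{Preliminaries on longest chains}\label{sec:chains}

The one result on longest chains that we quote is the following.

\begin{prop}[Bollob\'as--Brightwell \cite{BB}]\label{prop:BB}
There is $m=m(d)\in(0,\infty)$ with the following property. For a Poisson process of intensity $L^d$ in Minkowski space and fixed timelike separated $p\le q$, we have $h(p,q)/L\to m\,\tau(p,q)$ in probability as $L\to\infty$.
\end{prop}

We need a moment bound and a law of large numbers in curved space, both uniform under boosts.

\begin{lemma}\label{lem:moment}
For timelike separated $p\le q$ in $B_4$, we have $\|h(p,q)\|_4\le C(1+\rho^{1/d}\tau(p,q))$.
\end{lemma}

\begin{proof}
Pull $\bar X$ back by $\Phi^{p,w}$, where $w=E_p^{-1}q$, and let $\mu=\rho^{1/d}\tau(p,q)$. The diamond becomes a subset of $B_3$, the intensity is at most $C\mu^d$, and by (G1) all future causal vectors lie in a fixed simplicial cone. After a fixed linear change of variables, each chain is thus a chain for the coordinatewise order in a fixed cube. The expected number of such chains with $j$ points is at most $(C\mu^d)^j/(j!)^d$. Hence $\mathbb P(h(p,q)\ge j)\le(C\mu/j)^{dj}$, which gives the bound.
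\end{proof}

The next proof freezes the coefficients on small balls, as in \cite{DZ,Ba}. We include it because of the uniformity.

\begin{prop}\label{prop:lln}
Fix $R\le C$. Let $h$ and $\tau$ refer to one of the metrics $g'=g^{0,w}$, $|w|\le C$, and to a Poisson process of intensity $L^d\vol_{g'}$. Then, as $L\to\infty$,
\[
\sup\Big\{\Big|\frac{h(p,q)}{mL}-\tau(p,q)\Big|:p,q\in B_R,\ p\le q\Big\}\to0
\]
in probability, uniformly in $w$.
\end{prop}

\begin{proof}
In this proof $h$ and $\tau$ are zero for unrelated pairs.

\textit{Step 1: constant metrics.} Consider first the metric $\eta$ on any bounded set. Given $\gamma>0$, there is a finite list of diamonds, including the empty one, such that every $I(p,q)$ contains one member and is contained in another, both of proper time within $\gamma$ of $\tau(p,q)$. To obtain it, move $p$ and $q$ slightly in the directions $\pm e_0$ and round to a fine grid. Since $h$ increases with the diamond, Proposition \ref{prop:BB} gives the uniform convergence. By a linear change of variables it holds uniformly over all constant metrics near $\eta$.

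\textit{Step 2: short diamonds.} Fix a small $\beta>0$ and cover $B_{5R}$ by finitely many balls of radius $\beta$, with centres $z_i$. The metric $g'$ is uniformly Lipschitz by Lemma \ref{lem:blowup}. So within distance $10\beta$ of $z_i$, the constant metrics $g^\pm=g'_{z_i}\pm C\beta\,dz_0^2$ satisfy $g^-\le g'\le g^+$ on all vectors with $|dz|\le3\,dz_0$. The three volume densities agree up to factors $1+O(\beta)$. On this ball we may therefore place our process between two homogeneous ones, of intensities $(1\pm C\beta)L^d\vol_{g^\pm}$.

Suppose $|p-z_i|\le\beta$, $p\le q$ and $q_0-p_0\le\beta$. Then, with the obvious notation,
\[
h^-\le h\le h^+,\qquad\tau^-\le\tau\le\tau^+,\qquad(\tau^+)^2-(\tau^-)^2\le C\beta^3
\]
at $(p,q)$. By Step 1, with probability tending to one uniformly in $w$, all such pairs satisfy
\begin{equation}\label{eq:short}
\Big|\frac{h(p,q)}{mL}-\tau(p,q)\Big|\le C\beta^{3/2}.
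\end{equation}

\textit{Step 3: long diamonds.} Assume \eqref{eq:short} and let $p\le q$ lie in $B_R$. Cut the geodesic from $p$ to $q$ into at most $C/\beta$ arcs of time extent at most $\beta$. Their proper times add up to $\tau(p,q)$, and chains in their diamonds can be concatenated. Hence
\[
h(p,q)\ge mL\big(\tau(p,q)-C\beta^{1/2}\big)-C/\beta.
\]
Conversely, cut a longest chain in $I(p,q)$ by the slabs $j\beta\le z_0<(j+1)\beta$. Each piece lies in the diamond between its first and last points. By (G3), the proper times of these diamonds add up to at most $\tau(p,q)$. Hence $h(p,q)\le mL(\tau(p,q)+C\beta^{1/2})$. As $\beta$ is arbitrary, the proof is complete.
\end{proof}

\section{Averaging over 2-links}\label{sec:main}

\subsection{Two intermediate results}
For a deterministic point $f\in F\cap M$, let $H(f)$ be computed in $X\cup\{x,y,f\}$. In this order $f$ is a 2-link exactly when $X$ misses the set
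\[
U_f=M\cap\big(I(x,f)\cup I(y,f)\big),
\]
up to a null event. This has probability $\pi(f)=\exp(-\rho\vol U_f)$.

\begin{prop}\label{prop:H}
For every $f\in F\cap M$ we have $\|H(f)\|_2\le CL(1+a+b)$. Along an admissible family, $H(f)/(2mL)\to\delta(k)$ in probability.
\end{prop}

\begin{prop}\label{prop:links}
\begin{itemize}
\item[(i)] For every $f\in F\cap M$ we have $\pi(f)\le\exp(-c(a^{d/2}+b^{d/2}))$.
\item[(ii)] Along an admissible family, $\pi(f)\to\exp(-V(k)(a^{d/2}+b^{d/2}))$.
\item[(iii)] For almost every pair of admissible families $f,f'$, we have $\rho\vol(U_f\cap U_{f'})\to0$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\psi$ be either the constant $1$ or the function $\delta$. Write $\psi(f)$ for $\psi(|\xi|,\xi,0)$, and let $N_\psi=\sum_{f\in\mathcal F}\psi(f)$.

\textit{Step 1: the first moment.} By the Mecke equation \cite[Theorem 4.1]{LP} and Lemma \ref{lem:coords},
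\[
\frac{\E N_\psi}n=\int 1_{\{f\in rW\}}\,\psi(f)\,\pi(f)\,J\,d\nu\,da\,db ,
\]
where the integrand is zero at labels that do not occur. Proposition \ref{prop:links}(i) dominates the integrand. Since $\int_0^\infty e^{-Va^{d/2}}da=\Gamma(1+2/d)V^{-2/d}$, Lemma \ref{lem:coords} and Proposition \ref{prop:links}(ii) give
\begin{equation}\label{eq:first}
\frac{\E N_\psi}n\to c_\psi:=\Gamma(1+2/d)^2\int_\Xi\psi(k)\,\omega(k)\,d\nu(\zeta)>0 .
\end{equation}
This step does not use the last condition in \eqref{eq:regime}. So it also shows that $\mathcal F$ is empty with high probability when $n\to0$.

\textit{Step 2: the second moment.} The probability that two added points $f,f'$ are both 2-links is at most
\[
e^{-\rho\vol(U_f\cup U_{f'})}=\pi(f)\pi(f')\,e^{\rho\vol(U_f\cap U_{f'})}\le\sqrt{\pi(f)\pi(f')}.
\]
Apply the Mecke equation for pairs \cite[Theorem 4.4]{LP}. The diagonal terms contribute $O(n)=o(n^2)$ to $\E N_\psi^2$. For the other terms, the right side above supplies domination and Proposition \ref{prop:links}(iii) identifies the limit of the middle expression. Therefore $\limsup\E N_\psi^2/n^2\le c_\psi^2$. With \eqref{eq:first}, this shows that $N_\psi/n\to c_\psi$ in $L^2$.

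\textit{Step 3: inserting the chain lengths.} Let $\Delta(f)=|H(f)/(2mL)-\delta(f)|$. By the Mecke equation,
\[
\frac1n\,\E\sum_{f\in\mathcal F}\Delta(f)=\int1_{\{f\in rW\}}\,\E\big[\Delta(f);\,X\cap U_f=\emptyset\big]\,J\,d\nu\,da\,db .
\]
By Cauchy--Schwarz and Proposition \ref{prop:H}, the expectation is at most $C(1+a+b)\sqrt{\pi(f)}$, which has an integrable majorant. Along an admissible family $\Delta(f)$ tends to zero in probability and is bounded in $L^2$, so $\E\Delta(f)\to0$. Hence the integral tends to zero. Combining this with Step 2, we find that
\[
\frac D{2mL}\to\frac{c_\delta}{c_1}\qquad\text{in probability.}
\]
In case (a) we have $k=0$ for all labels, so the limit is $\delta(0)=1$. In case (b) it is $\Lambda$.\qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:flat} and Example \ref{ex:diamond}]
If $g=\eta$, then $A=1$ and $\omega$ is constant. The function $(1+t)/(2\sqrt t)$ decreases on $(0,1]$ to its minimum value $1$. So $\delta(k)=1$ if $t_*(k)\ge1$, and otherwise
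\[
\delta(k)=\frac{1+t_*(k)}{2\sqrt{t_*(k)}}>1 .
\]
The second case occurs exactly when $-k\notin\overline M$. This is an open condition, and the corollary follows.

In the example, $\mathcal N\cap W=\{|\zeta|<\frac12\}$. The variable $\mu=2|\zeta|$ is uniform on $(0,1)$ under the normalized measure $dk$, and $t_*=T/\mu$. Hence
\[
\Lambda=T+\frac12\int_T^1\Big(\sqrt{\mu/T}+\sqrt{T/\mu}\Big)d\mu=\frac1{3\sqrt T}+\sqrt T-\frac T3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curved}]
We use the classical expansion of the Hessian of the squared distance, see \cite{PPV}. For the rescaled metric and $k\in\pm\mathcal N$ it reads $A(k)=1-\frac13\lambda^2\mathcal R(k)+O(\lambda^3)$. The expression under the root in \eqref{eq:delta} is therefore
\[
(1+t)^2\Big(\frac1t-\frac{\lambda^2}3\mathcal R(k)\Big)+O(\lambda^3),
\]
uniformly for $c\le t\le C$. Since $M=-M$, the value $t=1$ is allowed, and the minimizers tend to $1$ as $\lambda\to0$. Using $(1+t)^2/t\ge4$, we get $\delta(k)=1-\frac16\lambda^2\mathcal R(k)+o(\lambda^2)$, uniformly in $k$. Finally, $g^k\to\eta$ uniformly as $\lambda\to0$, so $\omega$ converges uniformly to a positive constant.
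\end{proof}

\section{Minimizing over the common past}\label{sec:past}

In this section we prove Proposition \ref{prop:H}. Let $P=\{p\in M:p\le x,\ p\le y\}$. A chain contains at most one of $x$ and $y$. Hence
\begin{equation}\label{eq:upper}
H(f)\le h(q,f)+1\qquad\text{if $q\le p$ for some $p\in X\cap P$.}
\end{equation}

\subsection{The moment bound}
Fix $c_0\le1/10$ with $B_{10c_0}\subseteq M$. For $R=2,4,8,\dots$ with $R\varepsilon\le c_0$, let
\[
w_R=\Big(\sqrt{c_0^2|\xi|^2+R^2\varepsilon^2},\,c_0\xi,\,0\Big),\qquad S_R=I(-2w_R,-w_R).
\]
By (G1), $S_R\subseteq M$. By \eqref{eq:taylor}, $-w_R\le x$ and $-w_R\le y$. So $S_R\subseteq P$. This diamond has proper time $R\varepsilon$, so by Lemma \ref{lem:blowup}(i) it misses $X$ with probability at most $e^{-c(RL)^d}$.

Next we bound the proper time from $-2w_R$ to $f$. The inequality between the arithmetic and geometric means gives
\[
\eta(f,w_R)=f_0(w_R)_0-c_0|\xi|^2\le\frac{c_0}2\big(f_0^2-|\xi|^2\big)+\frac{R^2\varepsilon^2}{2c_0}.
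\]
With \eqref{eq:f0}, this shows $\eta(f+2w_R)\le C\varepsilon^2(R+a+b)^2$. Both $f$ and $-2w_R$ lie within $C\varepsilon(R+a+b)$ of multiples of $(|\xi|,\xi,0)$. So \eqref{eq:line} gives $\tau(-2w_R,f)\le C\varepsilon(R+a+b)$, and Lemma \ref{lem:moment} gives
\[
\|h(-2w_R,f)+1\|_4\le CL(R+a+b).
\]

Apply \eqref{eq:upper} with $q=-2w_R$, for the smallest $R$ such that $S_R$ meets $X$. There is no such $R$ with probability at most $e^{-c\rho}$, and in that case we use $H(f)\le h(-3e_0,3e_0)+1$. By Cauchy--Schwarz,
\[
\E H(f)^2\le CL^2(2+a+b)^2+CL^2\sum_{R\ge4}e^{-c(RL)^d}(R+a+b)^2+C\rho^{2/d}e^{-c\rho}.
\]
This is at most $CL^2(1+a+b)^2$. If $M=\R^d$ and $g=\eta$, the same estimates hold for all powers of two $R$, and the last term is absent.

\subsection{The minimization problem in the plane wave}
Now fix an admissible family. Let $w=w(\xi)$ and $T=T_w$, so that $\tau_w=\varepsilon$, $w\to k$ and $\theta=(\zeta/|\zeta|,0)$. We pull everything back by $T$ and mark pulled back objects by a hat. The process $T^{-1}\bar X$ has intensity $L^d\vol_{g^{0,w}}$, so Proposition \ref{prop:lln} applies to $\hat h$ and $\hat\tau$. By Lemma \ref{lem:coords},
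\[
u(\hat f)=\frac{f_0+|\xi|}{w_0+|\xi|}\to1,\qquad|Y(\hat f)|=\frac{|s|}\varepsilon\to0,\qquad\eta(\hat f)\to A(k).
\]
Thus $\hat f$ converges to the point $f_*$ with $(u,v,Y)=(1,A(k),0)$. In particular $|\hat f-e_0|\le\frac1{10}$ for large $\rho$.

\begin{lemma}\label{lem:wave}
If $q$ is past timelike, $|q|\le C$ and $u(q)=-t$, then
\[
\sigma^k(q,f_*)\ge(1+t)\Big(A(k)+\frac{\eta(q)}t\Big),
\]
with equality if $Y(q)=0$.
\end{lemma}

\begin{proof}
Let $q^\circ=q+t^{-1}\eta(q)e_v$ and $f^\circ=f_*-A(k)e_v$. Then $q^\circ$ is past null, $|q^\circ|\le|q|$, and $f^\circ$ is future null. By Lemma \ref{lem:blowup}(iii), the difference of the two sides is $\sigma^k(q^\circ,f^\circ)$. This is nonnegative because $q^\circ\le0\le f^\circ$. If $Y(q)=0$, then $q^\circ=-tf^\circ$. The two points then lie on one null geodesic, and the difference is zero.
\end{proof}

Choose $R_0\geq2$, depending only on $d$ and $M$, so that $R_0-1\ge\sup4\delta^2$ and so that $B_{R_0}$ contains the points $q$ of the next subsection. This is possible because $c\le t\le C$ there. We take $\kappa_0$ so small that $|\hat\sigma(q,z)-\eta(z-q)|\le1$ on $B_{3R_0}$. Fix $\gamma\in(0,\frac12)$. With probability tending to one,
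\begin{equation}\label{eq:good}
\Big|\frac{\hat h(q,\hat f)}{mL}-\hat\tau(q,\hat f)\Big|\le\gamma\qquad\text{for all $q\in B_{3R_0}$ with $q\le\hat f$.}
\end{equation}

\subsection{The upper bound}
Choose $t\in[c,C]$ with $-tk\in M$, and then $v>A(-tk)/t$, such that
\[
\sqrt{(1+t)(A(k)+v)}\le2\delta(k)+\gamma .
\]
Let $q$ have null coordinates $(-t,-v,0)$. By \eqref{eq:taylor} and \eqref{eq:collapse}, uniformly for $z$ near $q$,
\[
Tz\to u(z)k,\qquad\varepsilon^{-2}\sigma(\pm\varepsilon e,Tz)\to\eta(z)\pm2s(z)-A(u(z)k).
\]
At $z=q$ the first limit lies in $M$ and the second equals $tv-A(-tk)>0$. So for large $\rho$, $T$ maps a fixed neighbourhood of $q$ into $P$. This neighbourhood contains a fixed ball in the future of $q$, which meets $T^{-1}\bar X$ with probability at least $1-e^{-c_\gamma L^d}$ for some $c_\gamma>0$. By \eqref{eq:upper}, \eqref{eq:good} and the equality case of Lemma \ref{lem:wave}, with probability tending to one,
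\[
H(f)\le mL\big(2\delta(k)+3\gamma\big).
\]

\subsection{The lower bound}
For $p\in P$, adding the two cases of \eqref{eq:taylor} gives
\begin{equation}\label{eq:past}
\eta(\hat p)\ge A(p)-C\varepsilon .
\end{equation}
So $p$ is past timelike, and the segment from $p$ to $0$ is a future timelike geodesic. We first claim that
\begin{equation}\label{eq:bounded}
\liminf\ \inf\{\hat\tau(\hat p,\hat f):p\in P,\ |\hat p|\le2R_0\}\ge2\delta(k).
\end{equation}
Indeed, suppose that such points $\hat p$ converge along a subsequence to $q$, and put $t=-u(q)$. Then $p\to-tk$, so $-tk\in\overline M$, and $\eta(q)\ge A(-tk)>0$ by \eqref{eq:past}. Lemma \ref{lem:wave} now gives $\sigma^k(q,f_*)\ge4\delta(k)^2$, since replacing $M$ by $\overline M$ does not change the infimum in \eqref{eq:delta}.

Now let $p\in P$ be arbitrary, and set
\[
q=\mu\hat p,\qquad\mu=\min\{1-\gamma,\ R_0/|\hat p|\}.
\]
Then $|q|\le R_0$, $p<Tq\le0\le f$, and $Tq\in(1-\gamma)M$ by convexity.

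The diamond $I(Tq,f)$ lies in $M$ for large $\rho$, uniformly in $p$. To see this, note that its points have the form $Tz$ with $|z|\le C$, so $Tz=u(z)k+o(1)$ by \eqref{eq:collapse}. Their time coordinates lie between those of $Tq$ and $f$. Hence they are within $o(1)$ of the segment from $Tq$ to $f$. Since $Tq$ is bounded and lies in $(1-\gamma)M$, and $f\to k\in M$, this segment stays in a fixed compact subset of $M$. It follows that, on the event \eqref{eq:good},
\[
\ell(p,f)\ge\hat h(q,\hat f)\ge mL\big(\hat\tau(q,\hat f)-\gamma\big)\qquad\text{for all }p\in X\cap P .
\]

It remains to bound $\hat\tau(q,\hat f)$ from below. If $\mu=1-\gamma$, then $|\hat p|\le2R_0$. As $\hat\sigma$ is uniformly Lipschitz, \eqref{eq:bounded} gives $\hat\tau(q,\hat f)\ge2\delta(k)-C\sqrt\gamma$ for large $\rho$. Otherwise $|q|=R_0$. Then $|q_0|\ge R_0/\sqrt2$, because $q$ is timelike, and
\[
\hat\sigma(q,\hat f)\ge\eta(\hat f-q)-1\ge-2\eta(\hat f,q)-1\ge2R_0\Big(\frac1{\sqrt2}-\frac1{10}\Big)-1\ge4\delta(k)^2 .
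\]
We saw in the previous subsection that $X\cap P$ is nonempty with high probability. So, with probability tending to one, $H(f)\ge mL(2\delta(k)-C\sqrt\gamma)$. Since $\gamma$ is arbitrary, Proposition \ref{prop:H} is proved.\qed

\section{Link probabilities}\label{sec:links}

In this section we prove Proposition \ref{prop:links}. The blow-up is now centred at $x$ and taken at the smaller scale $\rho^{-1/d}$. Throughout,
\[
w=E_x^{-1}f,\qquad\text{so that}\qquad\tau_w=\sqrt a\,\rho^{-1/d}=\sqrt a\,\varepsilon/L .
\]
Every statement about $x$ has a counterpart for $y$ with the same proof.

\subsection{Proof of (i)}
If $c_1$ is a small constant, then $I(x,E_x(c_1w))\subseteq I(x,f)\cap M$ by (G1). This diamond has proper time $c_1\tau_w$, so Lemma \ref{lem:blowup}(i) gives $\rho\vol U_f\ge ca^{d/2}$. Likewise $\rho\vol U_f\ge cb^{d/2}$, and we average the two bounds.

\subsection{Proof of (ii)}
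Along an admissible family, $x\to0$, $w\to k$ and $\tau_w=o(\varepsilon)$. By passing to subsequences we may assume that the direction $\theta$ of $w$ converges. Lemma \ref{lem:blowup}(ii) gives $\rho\vol I(x,f)\to V(k)a^{d/2}$.

By Lemma \ref{lem:blowup}(iii), almost every point $\hat z$ of the diamond $I(0,e_0)$ of $g^k$ has $0<u(\hat z)<1$. Fix such a point and let $z=\Phi^{x,w}(\hat z)$. We claim that, for large $\rho$,
\begin{equation}\label{eq:claim}
z\in M\qquad\text{and}\qquad y\not\le z .
\end{equation}
The first statement holds because $z\to u(\hat z)k\in M$.

For the second, let $\Theta(w')=E_x(w')-x-w'$. By (G2), and since $E_0$ is the identity, $\Theta$ is $O(\kappa\varepsilon)$ in $C^1$. In particular
\begin{equation}\label{eq:w}
w=f-x+O(\kappa\varepsilon).
\end{equation}
As $s(f)=o(\varepsilon)$, this gives $s(w)=\varepsilon(1+O(\kappa)+o(1))$. By \eqref{eq:collapse}, $z=E_x(uw+o(\varepsilon))$ for numbers $u\to u(\hat z)$. Hence
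\[
z-f=-(1-u)w+O\big(\kappa\varepsilon(1-u)\big)+o(\varepsilon).
\]
For small $\kappa_0$ we conclude that $s(z)\le-\frac12(1-u)\varepsilon+o(\varepsilon)$. On the other hand, $\sigma(x,z)=\tau_w^2\eta(\hat z)=o(\varepsilon^2)$. So \eqref{eq:taylor} gives
\[
\sigma(y,z)=\sigma(x,z)+4\varepsilon s(z)+O(\varepsilon^3)<0,
\]
which proves \eqref{eq:claim}.

By dominated convergence in the variable $\hat z$, \eqref{eq:claim} implies
\begin{equation}\label{eq:overlap}
\rho\vol\big(I(x,f)\setminus M\big)\to0,\qquad\rho\vol\{z\in I(x,f):y\le z\}\to0 .
\end{equation}
Thus the two diamonds that form $U_f$ are asymptotically disjoint and asymptotically contained in $M$. This proves (ii).

\subsection{Proof of (iii)}
By \eqref{eq:overlap} and its counterpart for $y$, the sets $I(x,f)\cap I(y,f')$ and $I(y,f)\cap I(x,f')$ have volume $o(1/\rho)$. By symmetry it remains to treat $I(x,f)\cap I(x,f')$.

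Let $w'=E_x^{-1}f'$, and let $\bar w=w/\tau_w$ and $\bar w'=w'/\tau_{w'}$ be the corresponding unit vectors. The rescaled diamond $I(0,e_0)$ lies in $\{z_0\le1\}$. So every $Z\in E_x^{-1}I(x,f)$ is future causal and satisfies $\eta(Z,\bar w)\le\tau_w$. The preimage of the intersection under $E_x$ is therefore contained in
\[
\{Z\text{ future causal}:\eta(Z,\bar w+\bar w')\le\tau_w+\tau_{w'}\}.
\]
We compute the volume of this set in the rest frame of $\bar w+\bar w'$. Since $\eta(\bar w+\bar w')\ge2\eta(\bar w,\bar w')$, we get
\[
\rho\vol\big(I(x,f)\cap I(x,f')\big)\le C\big(\sqrt a+\sqrt{a'}\big)^d\,\eta(\bar w,\bar w')^{-d/2}.
\]
So it suffices to show that $\eta(\bar w,\bar w')\to\infty$ for almost every pair of labels.

Let $d\ge4$. By \eqref{eq:w}, $w/r\to(|\zeta|,\zeta,0)$ and $w'/r\to(|\zeta'|,\zeta',0)$. For almost every pair these null vectors are not parallel. Then $\eta(w,w')/r^2$ has a positive limit, whereas $\tau_w\tau_{w'}=o(r^2)$.

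Let $d=3$. By \eqref{eq:w} and Lemma \ref{lem:coords}(ii), $\bar w_0$ is comparable to $a^{-1/2}L\cosh(\zeta\operatorname{arsinh}(r/\varepsilon))$. If $|\zeta|\ne|\zeta'|$, then $\bar w_0/\bar w_0'$ tends to $0$ or to $\infty$. So the rapidities satisfy $|\chi-\chi'|\to\infty$, and $\eta(\bar w,\bar w')\ge\cosh(\chi-\chi')\to\infty$.\qed

\section{Further remarks and open problems}\label{sec:remarks}

\subsection{Past 2-links}
In \cite{RW2} the average also includes past 2-links, defined by reversing time. The limits of Section \ref{sec:main} hold for these with the same $n$. So Theorem \ref{thm:main} holds for this variant too, with $\mathcal N$ replaced by $\mathcal N\cup(-\mathcal N)$ and $V$ defined on $-\mathcal N$ by time reversal. In flat space $\delta\ge1$ on both halves of the cone, so the error in Example \ref{ex:diamond} does not cancel.

\subsection{Strong gravitational fields}
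We have not treated regions large enough for light rays to refocus. We expect the conclusion to fail there, even with a shrinking window. The past light rays from a 2-link through $x$ and through $y$ can then meet again, and near the meeting point there should be elements $p$ for which $\ell(p,f)$ is far too small. It would be interesting to prove this.

\subsection{Other scaling regimes}
Theorem \ref{thm:main} allows $L$ to diverge arbitrarily slowly, but it does not identify the limit at fixed $L$. Rideout and Wallden also join two elements when their 2-link distance is below a fixed threshold, and conjecture that the resulting graph can be used to measure lengths of curves \cite{RW1}. We do not address that graph here. At the other extreme, when $d=4$ and $\varepsilon$ stays fixed, the formula for $n$ suggests that the number of 2-links stays bounded. We expect $D/L$ to have a random limit in that regime.

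\end{document}
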